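\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Scaling of the least excess coordination in stable packings of compressed soft discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper we study how many contacts a compressed packing of soft discs needs in order to be stable. According to the marginal stability bound of jamming theory, the excess $\Delta z$ of the mean contact number over Maxwell's value is at least of order $p^{1/2}$ at pressure $p$. We prove that stability implies neither this bound nor any other power law. For packings in a square periodic box with comparable radii and comparable contact forces, the least possible $\Delta z$ lies between $\exp(-Cp^{-1}\log^{2}p)$ and $\exp(-cp^{-1/4})$. In particular, compression does force a positive density of excess contacts, uniformly in the number of discs. We also construct infinite packings, stable at all wavelengths, with $\Delta z=O(p)$. The proofs rest on estimates of a discrete Korn constant. The exact power of $p$ in the stretched exponential is not determined.
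\end{abstract}

\section{Introduction}
A collection of frictionless soft discs becomes a solid when it is compressed beyond the jamming point. At that point the mean number $z$ of contacts per disc is 4, the value at which constraints and degrees of freedom balance in Maxwell's count. Further compression creates new contacts. In simulations of disordered packings the excess coordination $\Delta z$ grows like the square root of the pressure $p$ \cite{durian,ohern,vanhecke}. In a periodic box with $N$ particles this law sets in when $p$ exceeds roughly $N^{-2}$ \cite{gln,finite}.

The standard explanation is due to Wyart, Silbert, Nagel and Witten \cite{wsnw}. Compressive forces make a negative contribution to the second variation of the energy \cite{alexander}, so that a poorly connected network buckles. Comparing this contribution with the stiffness of the trial modes of \cite{wnw}, they arrived at the stability condition
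\begin{equation}\label{wyart}
\Delta z\ge c\,p^{1/2},
\end{equation}
and proposed it as the extension of Maxwell's criterion to systems under pressure. The derivation explicitly assumes that a fixed fraction of the floppy modes, released by cutting the packing along a hyperplane, extend through the sample. Computations of Sussman, Stenull and Lubensky \cite{ssl} indicate that this hypothesis fails even for disordered packings. The later variational argument of Yan, DeGiuli and Wyart \cite{ydw} replaces it by scaling assumptions that are checked numerically, and (\ref{wyart}) is also supported by effective medium theory \cite{emt}. The recent proof of an exponent identity by Parisi and Zamponi \cite{pz} concerns the mean-field theory. To our knowledge it has remained open whether (\ref{wyart}) follows from stability. We know of no proof even that stability at a fixed $p>0$ keeps $\Delta z$ away from zero as $N\to\infty$.

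More is known about periodic frameworks with $z=4$, called Maxwell lattices \cite{review}. Guest and Hutchinson \cite{gh} showed that they always have a mechanism if the period cell is allowed to deform. When the mechanism is a shear, it produces soft long waves \cite{rocklin}. Kane and Lubensky \cite{kl} classified the lattices whose nontrivial floppy modes all decay away from the boundary. These results concern a fixed period cell. We use the ideas behind them, but we need estimates that are uniform in the size of the cell.

In this paper we answer both questions in two dimensions. We consider packings in a fixed square periodic box, as in \cite{ohern,wsnw}, whose radii are comparable to 1 and whose contact forces are all comparable to $p$. Let $Z(p)$ be the infimum of $\Delta z$ over the stable packings of this kind, with any number of discs. Theorems~\ref{th:lower} and \ref{th:iso} give
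\begin{equation}\label{main}
\exp\left(-Cp^{-1}\log^{2}p\right)\le Z(p)\le\exp\left(-cp^{-1/4}\right).
\end{equation}
Thus Maxwell's criterion does become stronger under pressure, but only by a stretched exponential. The upper bound comes from packings with $z=4$ exactly, which are stable at pressures of order $(\log N)^{-4}$. The failure of (\ref{wyart}) is not confined to finite boxes: Theorem~\ref{th:inf} provides infinite periodic packings with $z-4\le Cp$ that are stable in every supercell. Our examples are ordered and anisotropic, so they do not conflict with the square root law observed for random packings. They show that a proof of that law has to use more than mechanical stability.

Section~\ref{sec:gen} expresses stability in terms of a discrete Korn constant and proves the lower bound in (\ref{main}). In Section~\ref{sec:lay} we construct layered packings, estimate their Korn constants, and list the questions left open. An estimate for a system of ordinary differential equations, needed in the construction, is proved in Appendix~\ref{app}.

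\section{Stability of compressed packings}\label{sec:gen}
In this section we make no assumptions about the arrangement of the discs. The positive constants $c$ and $C$ depend only on the parameter $\Lambda$ below, and $p$ is small in terms of $\Lambda$.

\subsection{Equilibria and second variation}
Consider an $L\ZZ^{2}$-periodic family of closed discs with centers $x_{i}$ and radii $r_{i}$, with $N$ discs per period. Its energy per period is
\[
\CE=\frac12\sum_{\{i,j\}}\left(r_{i}+r_{j}-|x_{i}-x_{j}|\right)_{+}^{2}.
\]
A \emph{contact} $b=(i,j)$ is a pair of discs that meet. We identify it with the segment $[x_{i},x_{j}]$, of length $\ell_{b}$, unit direction $n_{b}$ and midpoint $x_{b}$. The contact force equals the overlap $f_{b}=r_{i}+r_{j}-\ell_{b}$. For a periodic displacement $u=(u_{i})$ we set
\[
(\delta u)_{b}=u_{j}-u_{i},\qquad (Ru)_{b}=n_{b}\cdot(\delta u)_{b}.
\]
For functions of discs or contacts, $|\cdot|$ is the $\ell^{2}$-norm over one period.

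\begin{definition}
The family is a \textbf{$(p,\Lambda)$-packing} if $L>4\Lambda$ and
\begin{itemize}
\item[(i)] $\Lambda^{-1}\le r_{i}\le\Lambda$, and every disc has a contact (rattlers have been removed);
\item[(ii)] $\Lambda^{-1}p\le f_{b}\le\Lambda p$ for every contact $b$;
\item[(iii)] the forces balance: $\sum_{b}f_{b}(Ru)_{b}=0$ for every $u$.
\end{itemize}
\end{definition}
If there are $N_{c}$ contacts per period, we put $z=2N_{c}/N$. As in \cite{gln,finite}, the excess coordination is measured from the number $2N-2$ of nontrivial degrees of freedom:
\[
\Delta z=\frac{2(N_{c}-2N+2)}{N}=z-4+\frac4N.
\]
By (ii) the energy is smooth near the packing, and its second variation is
\begin{equation}\label{sv}
\delta^{2}\CE(u)=\sum_{b}\Big(1+\frac{f_{b}}{\ell_{b}}\Big)(Ru)_{b}^{2}-\sum_{b}\frac{f_{b}}{\ell_{b}}|(\delta u)_{b}|^{2}.
\end{equation}
\begin{definition}
The packing is \textbf{stable} if $\delta^{2}\CE\ge0$, and \textbf{strictly stable} if $\delta^{2}\CE(u)>0$ whenever $\delta u\ne0$. Its \textbf{Korn constant} is
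\[
K=\inf_{\delta u\neq0}\frac{|Ru|^{2}}{|\delta u|^{2}}.
\]
\end{definition}
Since $f_{b}/\ell_{b}$ is comparable to $p$, formula (\ref{sv}) gives
\begin{equation}\label{safe}
K\ge Cp\ \Longrightarrow\ \text{strictly stable},\qquad\qquad
\text{stable}\ \Longrightarrow\ K\ge cp.
\end{equation}
The first implication is the discrete form of the safe load estimate for slender bodies of Grabovsky and Truskinovsky \cite{grtr}; see also \cite[Section 2.2]{grha}. The second holds because every contact is compressed.

\subsection{Geometry of stable packings}
Stability allows us to pass between displacements of discs and functions on the torus $\RR^{2}/L\ZZ^{2}$. In this section $\|\cdot\|$ is the $L^{2}$-norm on that torus.

\begin{lemma}\label{lem:geom}
In a stable $(p,\Lambda)$-packing the centers are at distance at least $c$ from each other, and the contacts divide the plane into convex polygons with at most $C$ sides, each side being one contact.
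\end{lemma}
\begin{proof}
The separation follows from (i) and (ii). For non-overlapping discs, two segments joining the centers of tangent pairs are either disjoint or meet at a common endpoint at a nonzero angle. By compactness, for small $p$ the contacts do not cross, and two contacts of one disc make an angle of at least $c$.

By (iii) every disc has at least two contacts. If it had exactly two, they would be collinear, and moving this disc sideways would give $Ru=0$, $\delta u\ne0$, contrary to (\ref{safe}). Suppose that two consecutive contacts of a disc enclose an empty sector of angle at least $\pi-\eps$, and let $e$ be the unit vector opposite to its bisector. Then $n_{b}\cdot e\ge-\eps$ for all the outgoing directions, and $n_{b}\cdot e\ge c$ for a contact that does not bound the sector. For small $\eps$ this contradicts (ii) and (iii).

Hence all angles of all faces are at most $\pi-c$. A face without reflex corners is convex. Its boundary turns by at least $c$ at each vertex and by at most $2\pi$ in total, so it is a polygon with at most $C$ sides.
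\end{proof}

In particular, the contact graph is connected, and every point is within distance $C$ of a center. The numbers $N$ and $N_{c}$ are comparable to $L^{2}$, and the pressure $\sum_{b}f_{b}\ell_{b}/(2L^{2})$ is comparable to $p$. Centers at bounded distance are joined by paths of bounded length.

Given a displacement $u$, assign the value $u_{i}$ to the Voronoi cell of $x_{i}$ and mollify at a small fixed scale. We call the result $U$ the \emph{extension} of $u$. It satisfies
\begin{equation}\label{ext}
U=u_{i}\ \text{ on }B(x_{i},c),\qquad\|\nabla U\|\le C|\delta u|.
\end{equation}
In the other direction, if a periodic function $V$ contains only frequencies $|k|\le1$, the Sobolev embedding gives the sampling inequality
\begin{equation}\label{sample}
\sum_{i}\sup_{B(x_{i},2\Lambda)}|V|^{2}\le C\|V\|_{H^{2}}^{2}\le C\|V\|^{2}.
\end{equation}
For a matrix field $G$ we write $[G]_{b}=\ell_{b}\,n_{b}\cdot G(x_{b})n_{b}$. This depends only on $\sym G$. For a smooth vector field $V$, restricted to the centers,
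\begin{equation}\label{taylor}
|(RV)_{b}-[\nabla V]_{b}|\le C\sup_{b}|\nabla^{2}V|.
\end{equation}

\subsection{Lower bound on the excess coordination}
\begin{theorem}[Maxwell's criterion under pressure]\label{th:lower}
For every $\Lambda\ge1$ there are $C$ and $p_{0}>0$ such that every stable $(p,\Lambda)$-packing with $p\le p_{0}$ satisfies
\[
\Delta z\ge\exp\left(-Cp^{-1}\log^{2}p\right).
\]
\end{theorem}
The main step is a local substitute for the Guest--Hutchinson mechanism \cite{gh}. If $\Delta z$ is very small, then on some disc $B$ there is a uniform strain that can be almost entirely relaxed by a small displacement. We write $|\cdot|_{B}$ for the $\ell^{2}$-norm over the centers, or the midpoints of contacts, that lie in $B$.

\begin{lemma}\label{lem:guest}
For every $\eps\in(0,1)$ there is $C_{*}$ with the following property. Let $p$ be sufficiently small, and let a stable $(p,\Lambda)$-packing satisfy $\Delta z\le\exp(-C_{*}p^{-1}\log^{2}p)$. Then there are a disc $B$ of radius $\lambda\in[p^{-10},L/10]$, a constant symmetric matrix $G_{0}$ with $|G_{0}|=1$, and a displacement $\chi$ such that
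\begin{equation}\label{guest}
\big|[G_{0}]-R\chi\big|_{B}\le C\eta\lambda,\qquad|\chi|_{B}\le Cp^{9}\lambda^{2},\qquad\eta=\eps\sqrt p.
\end{equation}
The constant $C$ does not depend on $\eps$.
\end{lemma}
\begin{proof}
\emph{Step 1: an incompatible strain that the packing can realize.}
By (\ref{safe}) and connectedness, $\ker R$ consists of the translations. Hence the space $\ker R^{T}$ of self-stresses has dimension $N_{s}=N\Delta z/2$, and $N_{s}\ge1$ by (iii). Let $\Pi$ be the orthogonal projection onto this space, and put $\kappa=(\Delta z)^{1/4}$. Then $N_{s}\le C\kappa^{4}L^{2}$, and therefore $L\ge c\kappa^{-2}$.

The dual form of (\ref{sample}) is
\[
\sum_{|k|\le1}\Big|\sum_{b}\omega_{b}e^{ik\cdot x_{b}}\Big|^{2}\le CL^{2}|\omega|^{2},\qquad k\in\frac{2\pi}{L}\ZZ^{2}.
\]
Summing over an orthonormal basis of $\ker R^{T}$ we obtain
\[
\sum_{|k|\le1}\big|\Pi[e^{ik\cdot x}e_{1}\otimes e_{1}]\big|^{2}\le CL^{2}N_{s}\le C\kappa^{4}L^{4}.
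\]
At least $c\kappa^{2}L^{2}$ frequencies satisfy $0<|k|\le\kappa$ and $|k_{2}|\ge|k_{1}|$. For one of them the field $E=\cos(k\cdot x)\,e_{1}\otimes e_{1}$ has $|\Pi[E]|\le C\kappa L$. Let $u$ solve $Ru=[E]-\Pi[E]$, and let $U$ be its extension. By (\ref{safe}) and (\ref{ext}),
\begin{equation}\label{gradU}
\|\nabla U\|^{2}\le CL^{2}/p.
\end{equation}

\emph{Step 2: a gap between scales.}
Let $\rho_{j}=\kappa p^{-20j}$ for those $j\ge0$ for which $\rho_{j}\le1$. Let $U_{j}$ be the part of $U$ with frequencies at most $\rho_{j}$, and put $A_{j}=L^{2}+\|\nabla U_{j}\|^{2}$. These numbers are nondecreasing and lie in $[L^{2},CL^{2}/p]$. Thus $A_{j+1}>(1+\eta^{2})A_{j}$ for at most $C\eta^{-2}|\log p|$ indices. There are at least $cC_{*}p^{-1}|\log p|$ indices in all. If $C_{*}$ is large, we can therefore fix $j$ with
\[
\|\nabla(U_{j+1}-U_{j})\|^{2}\le\eta^{2}A_{j}.
\]
Put $\lambda=p^{10}/\rho_{j}$. Then $1/\rho_{j+1}=p^{10}\lambda\ge1$ and $\lambda\le1/\kappa\le L/10$. Define
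\[
G=E-\sym\nabla U_{j},\qquad\chi_{i}=u_{i}-U_{j+1}(x_{i}).
\]
The Fourier coefficient of $G$ at $k$, paired with $k^{\perp}\otimes k^{\perp}/|k|^{2}$, equals $k_{2}^{2}/(2|k|^{2})\ge1/4$. Hence $\|G\|\ge L/4$. The inequality $\|\nabla U_{j}\|^{2}\le2\|\sym\nabla U_{j}\|^{2}$, valid on the torus, now gives $A_{j}\le C\|G\|^{2}$. We have
\[
[G]-R\chi=\Pi[E]+\big(RU_{j}-[\nabla U_{j}]\big)+R(U_{j+1}-U_{j}),
\]
so that, by (\ref{sample}) and (\ref{taylor}),
\begin{equation}\label{g1}
\big|[G]-R\chi\big|\le C(\kappa+\rho_{j}+\eta)\|G\|\le C\eta\|G\|.
\end{equation}
Since $U=u_{i}$ on $B(x_{i},c)$, the estimates (\ref{sample}) and (\ref{gradU}) also give
\begin{equation}\label{g2}
|\chi|\le C\big(\|U-U_{j+1}\|+\|\nabla U_{j+1}\|\big)\le Cp^{10}\lambda\|\nabla U\|\le Cp^{9}\lambda\|G\|.
\end{equation}

\emph{Step 3: localization.}
We average over all discs of radius $\lambda$, using (\ref{g1}), (\ref{g2}) and the fact that the frequencies of $G$ are at most $\rho_{j}$. This yields a disc $B$ on which $G\not\equiv0$ and
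\[
\frac{|[G]-R\chi|_{B}^{2}}{\eta^{2}}+\frac{|\chi|_{B}^{2}}{p^{18}\lambda^{2}}
+\int_{B}\Big(\frac{|\nabla G|^{2}}{\rho_{j}^{2}}+\frac{|\nabla^{2}G|^{2}}{\rho_{j}^{4}}\Big)\le C\int_{B}|G|^{2}.
\]
Multiply $G$ and $\chi$ by a common factor so that $|G|^{2}$ has mean 1 on $B$. Since $\lambda\rho_{j}=p^{10}$, the Sobolev inequality shows that the oscillation of $G$ on $B$ is at most $Cp^{10}$. Thus $|G-G_{0}|\le Cp^{10}$ on $B$ for a constant symmetric $G_{0}$ with $|G_{0}|=1$, and (\ref{guest}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
It suffices to show that, for small $\eps$, the conclusion of Lemma~\ref{lem:guest} contradicts stability. Place the origin at the center of $B$. Let $\varphi\ge0$ be a cutoff, equal to 1 for $|x|\le\lambda/4$ and to 0 for $|x|\ge\lambda/2$, with $|\nabla^{l}\varphi|\le C\lambda^{-l}$ for $l\le2$. For $b=(i,j)$ we have
\[
(R(\varphi\chi))_{b}=\varphi(x_{b})(R\chi)_{b}+O\big((|\chi_{i}|+|\chi_{j}|)/\lambda\big).
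\]
Testing the balance of forces with $\varphi\chi$ and using (\ref{guest}) we obtain
\[
\Big|\sum_{b}f_{b}\varphi(x_{b})[G_{0}]_{b}\Big|\le Cp\eta\lambda^{2}.
\]
If the eigenvalues of $G_{0}$ have the same sign, the left-hand side is at least $cp\lambda^{2}$ times the smaller of their moduli. After changing $G_{0}$ by $O(\eta)$, which preserves (\ref{guest}), we may therefore assume that $\det G_{0}\le0$. Then $G_{0}=\sym(a\otimes n)$ with $|n|=1$ and $c\le|a|\le C$.

We now use Hadamard's plane wave test, corrected by $\chi$. Fix a nonzero smooth 1-periodic function $g$ that vanishes on $[0,1/2]$. Put $w=p\lambda\ge p^{-9}$ and
\[
\psi(x)=w\varphi(x)\,g(n\cdot x/w),\qquad v_{i}=\psi(x_{i})a-\partial_{n}\psi(x_{i})\chi_{i}.
\]
Then $|\nabla\psi|\le C$, $\nabla\psi=(\partial_{n}\psi)n+O(p)$ and $|\nabla^{2}\psi|\le C/w$. Consequently $Rv$ vanishes outside $B$, while in $B$
\[
(Rv)_{b}=\partial_{n}\psi(x_{b})\big([G_{0}]-R\chi\big)_{b}+O\Big(p+\frac{1+|\chi_{i}|+|\chi_{j}|}{w}\Big).
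\]
By (\ref{guest}), $|Rv|\le C\eta\lambda$.

On the other hand, $|\psi|\ge cw$ at no fewer than $c\lambda^{2}$ centers, so $|v|\ge cw\lambda-Cp^{9}\lambda^{2}\ge cw\lambda$. The extension $V$ of $v$ is supported in $B$ and vanishes there on the lines $n\cdot x\in w(\frac14+\ZZ)$. Poincar\'e's inequality between these lines gives
\[
|v|\le C\|V\|\le Cw\|\nabla V\|\le Cw|\delta v|.
\]
Hence $|\delta v|\ge c\lambda$ and $K\le C\eta^{2}=C\eps^{2}p$. For small $\eps$ this contradicts (\ref{safe}).
\end{proof}

\section{Stability of layered packings}\label{sec:lay}
In this section we construct packings with few contacts and a large Korn constant. They are invariant under translation by $e_{1}$, and locally they are close to the square lattice of discs of diameter 1 with a small disc in every hole. All constants are now absolute. We write $(x,y)^{\perp}=(-y,x)$.

\subsection{Layers in equilibrium}\label{sub:layer}
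A \emph{layer} consists of three rows of discs, each indexed by $j\in\ZZ$:
\begin{itemize}
\item a lower row of radius $r$ with centers $je_{1}$;
\item an upper row of radius $r'$ with centers $a+je_{1}$, where $a=(x,y)$;
\item a row of small discs of radius $\rho$ with centers $o+je_{1}$.
\end{itemize}
Its contacts are $[0,a]$, $[o,a]$, $[0,o]$, $[e_{1},o]$ and their translates. We denote their directions by $n_{1},\dots,n_{4}$, each pointing from the first endpoint to the second. The small discs are in equilibrium, and the layer transmits the force $pe_{2}$ per period, if
\begin{equation}\label{statics}
f_{1}n_{1}+f_{2}n_{2}=pe_{2},\qquad f_{3}n_{3}+f_{4}n_{4}=f_{2}n_{2}.
\end{equation}
These equations express each $f_{i}$ as $p$ times a smooth function of $(a,o)$. The forces must equal the overlaps:
\[
\begin{aligned}
r+r'-|a|&=f_{1},\qquad& r'+\rho-|a-o|&=f_{2},\\
r+\rho-|o|&=f_{3},& r+\rho-|o-e_{1}|&=f_{4}.
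\end{aligned}
\]
For $(x,r,r',p)=(0,\frac12,\frac12,0)$ this system has the solution $y=1$, $o=(\frac12,\frac12)$, $\rho=(\sqrt2-1)/2$. Its Jacobian in $(y,o,\rho)$ is invertible there, because the first equation determines $y$ and the points $-n_{2},n_{3},n_{4}$ are not collinear. Thus $y$, $o$ and $\rho$ are smooth functions of $(x,r,r',p)$ near this point.

Let $r=r'=\frac12$, $p=0$, and let $x>0$ be small. Then $o$ is the circumcenter of the acute triangle $(0,e_{1},a)$, and $e_{2}$ lies strictly between $n_{1}$ and $n_{2}$. Hence all four coefficients $f_{i}/p$ in (\ref{statics}) are positive. The small disc misses the fourth disc around its hole, since $|a+e_{1}-o|^{2}-|a-o|^{2}=2x$. Both properties persist for nearby values of the parameters.

We stack such layers, using the upper row of each as the lower row of the next. Every large disc receives the force $pe_{2}$ from below and $-pe_{2}$ from above, so the stack is in equilibrium. A contact can occur only between discs that touch in the limiting square lattice. Apart from the pairs already considered, these are the neighbors in a row of large discs, and they are disjoint if their diameter is less than 1. In that case each layer adds two discs and four contacts per period, and $z=4$.

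\subsection{Transfer matrices}
Each disc of a layer, other than those of the lower row, is attached to the preceding ones by two nonparallel contacts. Hence $u(o)-u(0)$ and $u(a)-u(0)$ are bounded linear functions of $u(e_{1})-u(0)$ and of the four elongations $(Ru)_{b}$. When the elongations vanish,
\[
u(a)-u(0)=Q\big(u(e_{1})-u(0)\big)
\]
for a real matrix $Q$. The left-hand side is orthogonal to $a$ and depends only on $n_{4}\cdot(u(e_{1})-u(0))$. The infinitesimal rotation shows that $Qe_{2}=a^{\perp}$. Therefore
\begin{equation}\label{Q}
Q=a^{\perp}\otimes(-\beta,1),\qquad\beta=\frac{1-o_{1}}{o_{2}}.
\end{equation}
For $r=r'=\frac12$ and $p=0$ we have $y=\sqrt{1-x^{2}}$ and $o=(\frac12,\frac{1-x}{2y})$, so that
\begin{equation}\label{Q0}
\beta=\sqrt{\frac{1+x}{1-x}},\qquad Q=\begin{bmatrix}1+x&-y\\-x\beta&x\end{bmatrix}.
\end{equation}

A \emph{block} consists of two consecutive layers, with offsets $\vt=(x_{1},x_{2})$, whose large discs all have diameter $D$. Consider displacements that are proportional to $e^{i\tau j}$ along each row and have no elongations. The amplitudes on the bottom and top rows of the block are then related by the matrix
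\[
T(\tau,\vt)=(I+\zeta Q_{2})(I+\zeta Q_{1}),\qquad\zeta=e^{i\tau}-1.
\]
We put $F(\vt)=Q_{1}+Q_{2}$ and $a(\vt)=a_{1}+a_{2}$, suppressing the dependence on $D$ and $p$.

\begin{lemma}\label{lem:block}
There are a point $\vt_{*}$, a closed disc $\Theta$ centered at $\vt_{*}$, and numbers $D_{0}<1$, $p_{0}>0$, such that the conclusions of Section~\ref{sub:layer} and the following statements hold uniformly for $\vt\in\Theta$, $D\in[D_{0},1]$ and $p\in[0,p_{0}]$.
\begin{itemize}
\item[(a)] $F$ has real eigenvalues $\gamma_{-}<0<\gamma_{+}$. For $0<\tau\le\pi$ the eigenvalues of $T$ satisfy $|\mu_{+}|\ge1+c\tau^{2}$, $|\mu_{-}|\le1-c\tau^{2}$, and
\begin{equation}\label{mu}
\mu_{\pm}=e^{i\tau\gamma_{\pm}}(1+\kappa_{\pm}\tau^{2})+O(\tau^{3}),\qquad\kappa_{-}<0<\kappa_{+}.
\end{equation}
The spectral projections $P_{\pm}(\tau,\vt)$ of $T$ extend smoothly to $\tau=0$, where they are those of $F$.
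\item[(b)] The map $S(\vt)=P_{+}(0,\vt)-P_{-}(0,\vt)$ is a diffeomorphism of $\Theta$ onto a neighborhood of $S(\vt_{*})$ in the surface of real matrices with trace $0$ and determinant $-1$. The derivative of $a(\vt)$ is invertible.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\vt_{*}=(x_{1},x_{2})$ with $0<x_{1}<x_{2}$ small, and first let $D=1$, $p=0$. By (\ref{Q}) and (\ref{Q0}),
\begin{equation}\label{open}
\lambda_{i}:=\Tr Q_{i}>1,\qquad\det F=(x_{1}y_{2}-x_{2}y_{1})(\beta_{2}-\beta_{1})<0.
\end{equation}
The matrix $S$ is a multiple of the trace-free part of $F$. It therefore determines, in a smooth way, the pair
\[
-\frac{2(F_{12},F_{21})}{F_{11}-F_{22}}=(y_{1}+y_{2},\ x_{1}\beta_{1}+x_{2}\beta_{2}).
\]
The Jacobian of this pair in $(x_{1},x_{2})$ is nonzero, because $y'/(x\beta)'=-x+O(x^{2})$ is injective near $x=0$. Likewise, $a(\vt)$ has nonzero Jacobian because $y'$ is injective. These two conditions and (\ref{open}) are open, so they persist for $(\vt,D,p)$ near $(\vt_{*},1,0)$. This proves (b). We shall deduce (a) from (\ref{open}) alone.

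Write $\Tr Q_{1}Q_{2}=\xi\lambda_{1}\lambda_{2}$. Then $\det F=(1-\xi)\lambda_{1}\lambda_{2}$, so $\xi>1$. With $\mu_{i}=1+\zeta\lambda_{i}$, the characteristic equation of $T$ is
\begin{equation}\label{char}
(\mu-\mu_{1})(\mu-\mu_{2})=\xi(\mu_{1}-1)(\mu_{2}-1)\mu.
\end{equation}
Let $\zeta\ne0$. Then $\mu=1$ is not a root, and $|\mu_{i}|^{2}=1+\lambda_{i}(\lambda_{i}-1)|\zeta|^{2}>1$. In terms of $w=(\mu+1)/(\mu-1)$ and $w_{i}=(\mu_{i}+1)/(\mu_{i}-1)$, equation (\ref{char}) reads
\[
(w_{1}-w)(w_{2}-w)=\xi(w^{2}-1),\qquad\re w_{i}>0.
\]
If $|\mu|=1$, then $w$ is imaginary and the right-hand side is negative. But the product of two numbers with positive real parts is never a negative real number. Hence $T$ has no eigenvalue on the unit circle.

The matrix $(T-I)/\zeta=F+\zeta Q_{2}Q_{1}$ has simple eigenvalues at $\zeta=0$, so its eigenvalues and projections are smooth there. Substituting $\mu=1+\zeta g$ in (\ref{char}) gives $(g-\lambda_{1})(g-\lambda_{2})=\xi\lambda_{1}\lambda_{2}(1+\zeta g)$. Let $\gamma=\gamma_{\pm}$ and $d_{i}=\gamma-\lambda_{i}$. Then $d_{1}d_{2}=\xi\lambda_{1}\lambda_{2}>0$ and
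\[
g=\gamma+\zeta\,\frac{\gamma d_{1}d_{2}}{d_{1}+d_{2}}+O(\zeta^{2}).
\]
This yields the expansion (\ref{mu}) with
\[
2\kappa=\gamma\Big(\gamma-1-\frac{2d_{1}d_{2}}{d_{1}+d_{2}}\Big)
=\gamma\Big(\frac{d_{1}\lambda_{2}+d_{2}\lambda_{1}}{d_{1}+d_{2}}-1\Big).
\]
The last fraction is a convex combination of $\lambda_{1},\lambda_{2}>1$, so $\kappa$ has the sign of $\gamma$. Thus $|\mu_{-}|<1<|\mu_{+}|$ for small $\tau>0$, and by continuity for all $\tau\in(0,\pi]$. The remaining claims follow by compactness.
\end{proof}

A stack of identical blocks is thus a gapped Maxwell lattice in the sense of \cite{kl}. Its floppy modes of wave number $\tau$ grow or decay at the rate $\tau^{2}$. For small $\tau$ this is too slow for our purpose: a Korn inequality with constant $K$ calls for a rate of order $\sqrt K\,\tau$. We shall obtain such a rate by varying the blocks on many length scales at once.

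\subsection{Scaling of the Korn constant}\label{sub:korn}
\begin{theorem}[Stable packings with $z=4$]\label{th:iso}
There are $\Lambda_{0}$ and $c>0$ such that for every sufficiently small $p>0$ there is a strictly stable $(p,\Lambda_{0})$-packing with
\[
N_{c}=2N,\qquad N\ge\exp(cp^{-1/4}).
\]
Any two of its discs that are not in contact are at distance at least $c$.
\end{theorem}
Since $\Delta z=4/N$ for this packing, the theorem gives the upper bound in (\ref{main}) for every $\Lambda\ge\Lambda_{0}$. We first define the packing, and then prove the estimates on which its stability rests.

Matrices are now written in a real basis in which $S(\vt_{*})=\sigma:=\diag(1,-1)$. The basis can be chosen with uniformly bounded condition number. Let $c_{0}$ and $\eps_{0}$ be small constants, and let $n$ be a large integer. Put
\[
s=c_{0}/n,\qquad q\in[\eps_{0}s^{2},2\eps_{0}s^{2}],\qquad q_{j}=3^{1-j}q,\quad j=1,\dots,n,
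\]
and
\begin{equation}\label{Phi}
X_{j}(t)=\begin{bmatrix}0&-\cos q_{j}t\\(-1)^{j}\sin q_{j}t&0\end{bmatrix},\qquad
\Phi(t)=e^{sX_{n}(t)}\cdots e^{sX_{1}(t)}.
\end{equation}
All partial products are within $e^{c_{0}}-1$ of the identity. By Lemma~\ref{lem:block}(b), the equation
\[
S(\vt(t))=\Phi(t)\sigma\Phi(t)^{-1}
\]
defines a $2\pi/q_{n}$-periodic function $\vt(t)$ with $|\vt-\vt_{*}|\le Cc_{0}$ and $|\vt'|\le Csq\le Cs^{3}$. We sample it at the points
\[
t_{0}=0,\qquad t_{m+1}=t_{m}+h(\vt_{m}),\qquad\vt_{m}=\vt(t_{m}),\qquad h=\gamma_{+}-\gamma_{-}.
\]

Two adjustments make the stack fit a square box. First, let $h_{-}\le h\le h_{+}$ on the disc $|\vt-\vt_{*}|\le Cc_{0}$, where $h_{+}\le\frac32h_{-}$ if $c_{0}$ is small. Let $M$ be the integer part of $2\pi3^{n-1}/(\eps_{0}s^{2}h_{+})$. The number $q_{n}t_{M}$ depends continuously on $q$. It is at most $2\pi$ for $q=\eps_{0}s^{2}$ and at least $2\pi$ for $q=2\eps_{0}s^{2}$. We choose $q$ so that $q_{n}t_{M}=2\pi$. Then $\vt_{m}$ is $M$-periodic, and
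\begin{equation}\label{M}
M\asymp1/q_{n}\asymp3^{n}n^{2}.
\end{equation}
Second, we give the $m$-th block the parameters $\vt_{m}+\hat\vt$, with $\hat\vt$ independent of $m$. Let $A=(A_{1},A_{2})$ be the sum of the vectors $a$ of $M$ consecutive blocks. For small $c_{0}$ the derivative of $A/M$ in $\hat\vt$ is close to the invertible derivative of $a$ at $\vt_{*}$. By the inverse function theorem there is $\hat\vt$ with $|\hat\vt|\le C/M\le s^{3}$ for which $A\in\ZZ^{2}$.

The resulting stack is invariant under $e_{1}$ and $A$. It is therefore $L\ZZ^{2}$-periodic with $L=A_{2}\asymp M$, and it has $N=4ML$ discs per period. Its transfer matrices satisfy
\begin{equation}\label{Tm}
T_{m}=T(\tau,\vt_{m})+O(s^{3}\tau).
\end{equation}

For small $\tau$, the recurrence $v_{m+1}=T_{m}v_{m}$ approximates, up to a scalar phase, the system
\begin{equation}\label{ode}
v'=\frac{i\tau}{2}\,\Phi(t)\sigma\Phi(t)^{-1}v.
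\end{equation}
The $j$-th factor in (\ref{Phi}) makes one solution grow and another decay when $\tau$ is comparable to $q_{j}$. The signs $(-1)^{j}$ prevent the effects of neighboring factors from cancelling. Following a standard method for exponential dichotomies \cite{coppel}, we express this by an indefinite Hermitian form that increases along solutions. Let
\[
\phi(\tau)=\max_{j}\min(\tau/q_{j},\,q_{j}/\tau).
\]
\begin{lemma}\label{lem:ode}
Let $n$ be large and $s^{2/3}q_{n}\le\tau\le s^{-2/3}q$. There are Hermitian matrices $H(t)$ with $|H(t)|\le C$ such that every solution of (\ref{ode}) satisfies
\[
\frac{d}{dt}\langle Hv,v\rangle\ge cs^{2}\tau\phi(\tau)|v|^{2}.
\]
If $\tau\ge4q$, then $\Phi^{*}H\Phi=\sigma+O(s|\log s|)$. The constants do not depend on $n$, $q$, $\tau$ or $\eps_{0}$.
\end{lemma}
The proof is given in Appendix~\ref{app}. We now transfer the estimate to the packing.

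\begin{lemma}\label{lem:disc}
Let $\eps_{0}$ be small, let $n$ be large, and suppose that (\ref{Tm}) holds. For $s^{2/3}q_{n}\le\tau\le\pi$ there are Hermitian matrices $H_{m}$ with $|H_{m}|\le C$ and
\begin{equation}\label{lyap}
T_{m}^{*}H_{m+1}T_{m}-H_{m}\ge cs^{2}\tau\min(1,\tau/q_{n})\,I.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $\tau\ge s^{-2/3}q$, so that $\tau\ge\eps_{0}s^{4/3}$. Take $H_{m}=P_{+}^{*}P_{+}-P_{-}^{*}P_{-}$, evaluated at $(\tau,\vt_{m})$. Then $|H_{m+1}-H_{m}|\le Cs^{3}$. By Lemma~\ref{lem:block}(a) the left-hand side of (\ref{lyap}) is at least $c\tau^{2}-Cs^{3}$, which exceeds $s^{2}\tau$ for large $n$.

Now let $\tau\le s^{-2/3}q$. The matrix
\[
\Gamma(\vt)=P_{+}(\tau,\vt)P_{+}(0,\vt)+P_{-}(\tau,\vt)P_{-}(0,\vt)
\]
satisfies $\Gamma=I+O(\tau)$, $\partial_{\vt}\Gamma=O(\tau)$ and $\Gamma^{-1}T\Gamma=\mu_{+}P_{+}(0,\vt)+\mu_{-}P_{-}(0,\vt)$. Put $\Gamma_{m}=\Gamma(\vt_{m})$. The propagator of (\ref{ode}) from $t_{m}$ to $t_{m+1}$ is
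\[
\Psi_{m}=\exp\big(\tfrac{i}{2}\tau h(\vt_{m})S(\vt_{m})\big)+O(s^{3}\tau).
\]
Hence (\ref{mu}) and (\ref{Tm}) give
\[
\Gamma_{m+1}^{-1}T_{m}\Gamma_{m}=e^{i\tau(\gamma_{+}+\gamma_{-})/2}\big(\Psi_{m}+\tau^{2}B_{m}\big)+O(\tau^{3}+s^{3}\tau),
\]
where $B_{m}=\Phi(t_{m})\diag(\kappa_{+},\kappa_{-})\Phi(t_{m})^{-1}$. Define $H_{m}$ by $\Gamma_{m}^{*}H_{m}\Gamma_{m}=H(t_{m})$. By Lemma~\ref{lem:ode}, $\Psi_{m}^{*}H(t_{m+1})\Psi_{m}-H(t_{m})\ge cs^{2}\tau\phi I$. Therefore
\begin{multline*}
\Gamma_{m}^{*}(T_{m}^{*}H_{m+1}T_{m}-H_{m})\Gamma_{m}\ge
\big(cs^{2}\tau\phi-C\tau^{3}-Cs^{3}\tau\big)I\\
+\tau^{2}\big(B_{m}^{*}H(t_{m+1})+H(t_{m+1})B_{m}\big).
\end{multline*}
If $\tau\le4q$, then $\phi\ge\frac14\min(1,\tau/q_{n})\ge\frac14s^{2/3}$ and $\tau^{2}\le16q\tau\phi\le32\eps_{0}s^{2}\tau\phi$. For small $\eps_{0}$ and large $n$ the term $cs^{2}\tau\phi$ absorbs all the others. This fixes $\eps_{0}$.

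If $\tau\ge4q$, then $\tau\phi=q$. Since $\kappa_{-}<0<\kappa_{+}$, the last assertion of Lemma~\ref{lem:ode} shows that the term containing $B_{m}$ is at least $c\tau^{2}I$. The right-hand side is then at least $c(s^{2}q+\tau^{2})-Cs^{3}\tau$. It remains to note that $s^{2}q+\tau^{2}\ge2\sqrt{\eps_{0}}\,s^{2}\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
Take $D=D_{0}$. By Section~\ref{sub:layer} the stack is a $(p,\Lambda_{0})$-packing with $N_{c}=2N$, and its gaps are bounded below. We claim that
\begin{equation}\label{Ks}
K\ge cs^{4}.
\end{equation}
Both $|Ru|^{2}$ and $|\delta u|^{2}$ split under the discrete Fourier transform along the rows. It is therefore enough to consider a single wave number $\tau\in\frac{2\pi}{L}\ZZ$, and by complex conjugation we may take $0\le\tau\le\pi$. Let $v_{m}$ be the amplitude on the bottom row of the $m$-th block, and let $E_{m}$ be the norm of the eight amplitudes of $Ru$ in that block. Then
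\begin{equation}\label{rec}
v_{m+1}=T_{m}v_{m}+O(E_{m}),
\end{equation}
and the amplitudes of $\delta u$ in the block are $O(\tau|v_{m}|+E_{m})$. Thus it suffices to bound $\tau^{2}\sum|v_{m}|^{2}$ in terms of $\sum E_{m}^{2}$, the sums being taken over a period. For $\tau=0$ there is nothing to prove. Otherwise $\tau\ge2\pi/L\ge cq_{n}$, and (\ref{lyap}), (\ref{rec}) give
\[
\langle H_{m+1}v_{m+1},v_{m+1}\rangle-\langle H_{m}v_{m},v_{m}\rangle
\ge cs^{2}\tau|v_{m}|^{2}-C|v_{m}|E_{m}-CE_{m}^{2}.
\]
The sequences $|v_{m}|$ and $E_{m}$ are periodic, and $H_{m}$ is bounded. When we average over many periods, the left-hand side tends to zero. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{short}
\tau^{2}\sum|v_{m}|^{2}\le Cs^{-4}\sum E_{m}^{2}.
\end{equation}
This proves (\ref{Ks}), with a constant independent of $n$ and of $p\le p_{0}$. By (\ref{safe}) the packing is strictly stable if $n$ is the integer part of $c'p^{-1/4}$ with $c'$ small. By (\ref{M}), $N=4ML\ge c9^{n}$.
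\end{proof}

\begin{remark}
Fix $\Lambda\ge\Lambda_{0}$. Let $p^{*}(N)$ be the supremum of those $p\le p_{0}$ for which there is a stable $(p,\Lambda)$-packing with $z\le4$ and at least $N$ discs. Theorems~\ref{th:lower} and \ref{th:iso} show that, for large $N$,
\[
\frac{c}{(\log N)^{4}}\le p^{*}(N)\le\frac{C(\log\log N)^{2}}{\log N}.
\]
The bound (\ref{wyart}) would give $p^{*}(N)\le CN^{-2}$.
\end{remark}

\subsection{Infinite packings}
A packing that is stable in its own box may be unstable to longer waves when it is repeated periodically \cite{schoenholz}. By Theorem~\ref{th:lower} this must happen for the packings of Theorem~\ref{th:iso}. We now show that (\ref{wyart}) fails even when all wavelengths are admitted.

\begin{theorem}[Stability at all wavelengths]\label{th:inf}
For every sufficiently small $p>0$ there is a $(p,\Lambda_{0})$-packing of period $L$ with
\[
z-4\le Cp
\]
that is strictly stable as a packing of period $kL$ for every integer $k\ge1$.
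\end{theorem}
\begin{proof}
Let $n$ be the largest integer with $3^{n}n^{2}\le c'/p$, where $c'$ is a small constant. Then $M\asymp c'/p$ by (\ref{M}), and $p\le s^{3}$. We repeat the construction of Section~\ref{sub:korn} with $D=1-s^{3}$, except that the bottom row of every $M$-th block has diameter $1+p$. Neighbors in such a row are in contact with force $p$, and these horizontal forces cancel. The two adjacent layers change by $O(s^{3})$. Hence $\hat\vt$ can be chosen as before, and (\ref{Tm}) still holds. There is one new contact for every $4M$ discs, so $z-4=1/(2M)$. By (\ref{safe}) it suffices to prove that $K\ge c/M$ in every supercell, with $c$ independent of $c'$.

We keep the notation of the preceding proof, but use Cartesian components. Let $V_{l}=v_{lM}$ be the amplitude on the $l$-th special row, and let $\eta_{l}=\zeta V_{l}^{(1)}$ be the amplitude of the horizontal elongations in it. We have to show that
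\begin{equation}\label{goal}
\tau^{2}\sum|v_{m}|^{2}\le CM\Big(\sum E_{m}^{2}+\sum|\eta_{l}|^{2}\Big),\qquad0<\tau\le\pi.
\end{equation}
Put $b=\tau M$, and let $b_{0}\le1$ be a small constant chosen below. If $b\ge b_{0}$, then $\tau\ge cb_{0}q_{n}$, and the proof of (\ref{short}) applies. It gives (\ref{goal}), since $s^{-4}\le CM$.

Let $b\le b_{0}$, and put $\bar E_{l}^{2}=\sum_{lM\le m<(l+1)M}E_{m}^{2}$. We have $T_{m}=I+i\tau F_{m}+O(\tau^{2})$, where $F_{m}$ is the sum of the two matrices $Q$ of the block. By (\ref{Q}), the sum $\mathcal F$ of $M$ consecutive matrices $F_{m}$ satisfies $\mathcal Fe_{2}=A^{\perp}$ and $|\mathcal F|\le CM$. Iterating (\ref{rec}) we obtain
\begin{equation}\label{vm}
|v_{m}|\le C\big(|V_{l}|+\sqrt M\bar E_{l}\big),\qquad lM\le m\le(l+1)M,
\end{equation}
and
\[
\Delta V_{l}:=V_{l+1}-V_{l}=i\tau\mathcal FV_{l}+O\big(b^{2}|V_{l}|+\sqrt M\bar E_{l}\big).
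\]
With $w_{l}=M|\eta_{l}|+\sqrt M\bar E_{l}+b^{2}|V_{l}|$ it follows that
\[
b|V_{l}^{(1)}|\le Cw_{l},\quad
|\Delta V_{l}^{(1)}+i\tau A_{2}V_{l}^{(2)}|\le Cw_{l},\quad
|\Delta V_{l}^{(2)}|\le C\big(w_{l}+b|V_{l}^{(2)}|\big).
\]
Here $\tau A_{2}\asymp b$. Let $\|\cdot\|$ denote the $\ell^{2}$-norm in $l$ over the supercell. The sequence $V_{l}$ is periodic up to a scalar factor of modulus 1. We may therefore pair the second inequality with $V^{(2)}$ and sum by parts, which gives
\[
b\|V^{(2)}\|^{2}\le C\|w\|\,\|V^{(2)}\|+C\|V^{(1)}\|\,\|\Delta V^{(2)}\|.
\]
Multiplying by $b$ and using the other two inequalities, we find that $b\|V\|\le C\|w\|$. If $b_{0}$ is small, the term $b^{2}\|V\|$ in $\|w\|$ can be absorbed, so that $b\|V\|\le C(M\|\eta\|+\sqrt M\|\bar E\|)$. Finally, by (\ref{vm}),
\[
\tau^{2}\sum|v_{m}|^{2}\le C\Big(\frac{b^{2}}{M}\|V\|^{2}+b^{2}\|\bar E\|^{2}\Big)
\le C\big(M\|\eta\|^{2}+\|\bar E\|^{2}\big).
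\]
This proves (\ref{goal}).
\end{proof}

We close with the questions that these results leave open. By (\ref{main}), the ratio $\log\log(1/Z(p))/\log(1/p)$ is asymptotically between $1/4$ and $1$, and we do not know its limit. For packings that are stable at all wavelengths, Theorems~\ref{th:lower} and \ref{th:inf} place the least value of $z-4$ between a stretched exponential and $Cp$. Our lower bound uses the comparability of the contact forces, and so does not cover force distributions that extend down to zero. We have not treated packings of spheres in three dimensions.

\appendix
\section{Proof of Lemma~\ref{lem:ode}}\label{app}
We apply the classical method of averaging \cite{svm} to second order, keeping the constants independent of the number of frequencies. Call an index $j$ \emph{fast} if $q_{j}>s^{-3}\tau$, \emph{slow} if $q_{j}<s^{3}\tau$, and \emph{intermediate} otherwise. Accordingly $\Phi=\Phi_{\rm s}\Phi_{\rm i}\Phi_{\rm f}$. There are $k\le C|\log s|$ intermediate indices. Since $\phi\ge s^{2/3}$, they include the index at which the maximum in $\phi$ is attained. Moreover,
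\begin{equation}\label{eps}
\epsilon:=s^{3}k^{3}=o(s^{2}\phi)\quad\text{as }n\to\infty.
\end{equation}
We shall make several linear changes of the unknown, each bounded together with its inverse. It is enough to find a bounded constant Hermitian form $H_{0}$ with the required growth in the last set of variables. Its pullback is then $H(t)$.

\medskip\noindent\emph{Step 1: removal of the slow and fast factors.}
Since $|\Phi_{\rm s}'|\le Cs^{4}\tau$, replacing $v$ by $\Phi_{\rm s}v$ removes $\Phi_{\rm s}$ from (\ref{ode}), at the cost of an error $O(s^{4}\tau)$ in the matrix of the system.

Let $q_{*}$ be the smallest fast frequency. Then $\Phi_{\rm f}$ has period $2\pi/q_{*}$. The ratios $q_{j}/q_{*}$ are odd for fast $j$, and $\sigma X_{j}\sigma=-X_{j}$. Hence $\Phi_{\rm f}(t+\pi/q_{*})=\sigma\Phi_{\rm f}(t)\sigma$, and the mean of the real trace-free matrix $\Phi_{\rm f}\sigma\Phi_{\rm f}^{-1}$ commutes with $\sigma$. Thus
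\[
\Phi_{\rm f}\sigma\Phi_{\rm f}^{-1}=\theta\sigma+Z(t),
\]
where $\theta\in[\frac12,2]$ for small $c_{0}$, and $Z$ is bounded, $2\pi/q_{*}$-periodic and has mean zero. If there are no fast indices, then $\theta=1$ and $Z=0$.

Let $\mathcal P(t)$ be the second order Taylor polynomial in $s$ of the operator of conjugation by $\Phi_{\rm i}(t)$. The remainder is $O(\epsilon)$. As a function of $t$, $\mathcal P$ is a trigonometric sum whose coefficients have bounded $\ell^{1}$-norm and whose frequencies satisfy $|\nu|\le2q_{*}/3$. For such $\nu$ we have $|lq_{*}+\nu|\ge|l|q_{*}/3$ for all integers $l\ne0$. Integrating the Fourier series of $Z$ term by term and using the Cauchy--Schwarz inequality, we see that $e^{i\nu t}Z(t)$ has a primitive bounded by $C/q_{*}$. Therefore $\frac{i\tau}{2}\mathcal PZ$ has a primitive $\Xi=O(\tau/q_{*})=O(s^{3})$. Replacing $v$ by $(I+\Xi)v$ removes this term with an error $O(s^{3}\tau)$.

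We take $\theta\tau t$ as the new time, still denoted by $t$, and put $\omega_{j}=q_{j}/(\theta\tau)$. From now on sums run over the intermediate indices. The first order part of $\mathcal P\sigma/2$ is
\[
W=\frac s2\sum_{j}[X_{j},\sigma]=s\sum_{j}\begin{bmatrix}0&\cos\omega_{j}t\\(-1)^{j}\sin\omega_{j}t&0\end{bmatrix}.
\]
The second order part is a sum of commutators of real off-diagonal matrices. It therefore equals $r(t)\sigma$ with $r$ real and $r=O(s^{2}k^{2})$. The system has become
\[
v'=\Big(i\big(\tfrac12+r\big)\sigma+iW+O(\epsilon)\Big)v,
\]
and we need a form whose derivative is at least $cs^{2}\phi|v|^{2}$.

\medskip\noindent\emph{Step 2: averaging.}
Let $\eps_{1}\in(0,\frac14)$ be an absolute constant, to be fixed in Step 4. At most one index $J$ satisfies $|\omega_{J}-1|\le\eps_{1}$. If there is such a \emph{resonant} index, put
\[
W_{0}=\frac s2\begin{bmatrix}0&e^{i\omega_{J}t}\\i(-1)^{J}e^{-i\omega_{J}t}&0\end{bmatrix}.
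\]
Otherwise put $W_{0}=0$. Let $Y$ be the off-diagonal matrix with entries
\[
Y_{12}=\frac s2\sum_{j,\pm}\frac{e^{\pm i\omega_{j}t}}{\pm\omega_{j}-1},\qquad
Y_{21}=\frac s2\sum_{j,\pm}(-1)^{j}\frac{\mp i\,e^{\pm i\omega_{j}t}}{\pm\omega_{j}+1},
\]
where the two terms with denominators $\pm(\omega_{J}-1)$ are omitted in the resonant case. Then $Y=O(sk)$ and $Y'=\frac i2[\sigma,Y]+i(W-W_{0})$. Replacing $v$ by $(I+Y)v$ we obtain
\[
v'=\Big(i\big(\tfrac12+r\big)\sigma+iW_{0}+\Omega+O(\epsilon)\Big)v,\qquad\Omega=i(WY-YW_{0}).
\]
The matrix $\Omega$ is diagonal. It is a sum of $O(k^{2})$ exponentials with coefficients $O(s^{2})$ and frequencies $\pm\omega_{l}\pm\omega_{j}$. A frequency can vanish only if $l=j$. Multiplying out, we find that each $j\ne J$ contributes
\begin{equation}\label{mean}
\frac{s^{2}}{2}\,\frac{(-1)^{j}\omega_{j}}{\omega_{j}^{2}-1}\,\sigma
\end{equation}
to the mean $\Omega_{0}$ of $\re\Omega$, while $j=J$ contributes a term of norm at most $s^{2}$.

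We claim that $\re\Omega-\Omega_{0}$ has a primitive $\Xi_{1}=O(s^{2}k^{2})$. A nonzero frequency $\pm\omega_{l}\pm\omega_{j}$ has modulus at least $\frac23\max(\omega_{l},\omega_{j})$. This settles the pairs with $\max(\omega_{l},\omega_{j})\ge\frac14$, which include all terms of $YW_{0}$. If $\omega_{l},\omega_{j}<\frac14$, the $j$-th summand of $Y$ equals $-\sigma$ times the $j$-th summand of $W$, up to exponentials with coefficients $O(s\omega_{j})$. As $W$ is real, the main part contributes nothing to $\re(iWY)$. The rest has coefficients $O(s^{2}\omega_{j})$, and so its oscillating part has a primitive of size $O(s^{2})$. This proves the claim.

The matrix $\Xi_{1}$ is diagonal, and conjugation by $e^{\Xi_{1}}$ changes $W_{0}$ by $O(\epsilon)$. Replacing $v$ by $e^{\Xi_{1}}v$ we arrive at
\begin{equation}\label{normal}
v'=\Big(\frac i2\sigma+iW_{0}+\Omega_{0}+i\Omega_{1}(t)+O(\epsilon)\Big)v,
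\end{equation}
where $\Omega_{1}=O(s^{2}k^{2})$ is real and diagonal.

\medskip\noindent\emph{Step 3: the nonresonant case.}
Here $W_{0}=0$ and $\Omega_{0}=g\sigma$, where $g$ is the sum of the coefficients in (\ref{mean}). The function $\omega/|\omega^{2}-1|$ is invariant under $\omega\mapsto1/\omega$ and is at least $\min(\omega,1/\omega)$. For $\omega<1$ it decreases by a factor of at least 3 when $\omega$ is divided by 3.

Split the sum into the terms with $\omega_{j}>1$ and those with $\omega_{j}<1$. In each group the signs alternate. Hence the sum of the group has the sign of the term whose $\omega_{j}$ is closest to 1, and at least $2/3$ of its size. If both groups are present, their leading terms have the \emph{same} sign, because $(-1)^{j}$ and $\omega_{j}^{2}-1$ both change sign between them. Thus $|g|\ge cs^{2}\phi$. For $H_{0}=(\operatorname{sign}g)\sigma$ we obtain from (\ref{normal}) and (\ref{eps})
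\[
\frac{d}{dt}\langle H_{0}v,v\rangle\ge(2|g|-C\epsilon)|v|^{2}\ge cs^{2}\phi|v|^{2}.
\]

If $\tau\ge4q$, there are no fast or resonant indices, and all $\omega_{j}\le\frac14$. The leading term is then the one with $j=1$, which is positive. Hence $H_{0}=\sigma$. The total change of variables is $\Phi_{\rm s}(I+Y)e^{\Xi_{1}}=\Phi(I+O(sk))$, so that $\Phi^{*}H\Phi=\sigma+O(sk)$.

\medskip\noindent\emph{Step 4: the resonant case.}
Now $\omega_{j}\notin(\frac12,2)$ for $j\ne J$. By (\ref{mean}), $|\Omega_{0}|\le C_{1}s^{2}$ in the operator norm, with $C_{1}$ independent of $\eps_{1}$. Replacing $v$ by $e^{i\omega_{J}t\sigma/2}v$ turns (\ref{normal}) into
\[
v'=\big(\mathcal A+\Omega_{0}+i\Omega_{1}+O(\epsilon)\big)v,\qquad
\mathcal A=\frac i2\begin{bmatrix}1-\omega_{J}&s\\i(-1)^{J}s&\omega_{J}-1\end{bmatrix}.
\]
We have $\mathcal A^{2}=-\frac14\big((1-\omega_{J})^{2}+i(-1)^{J}s^{2}\big)I$. Let
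\[
H_{0}=(-1)^{J+1}\frac{\mathcal A-\mathcal A^{*}}{2i}=(-1)^{J+1}\frac{1-\omega_{J}}{2}\,\sigma+O(s).
\]
Then
\[
\mathcal A^{*}H_{0}+H_{0}\mathcal A=(-1)^{J+1}\frac{\mathcal A^{2}-(\mathcal A^{*})^{2}}{2i}=\frac{s^{2}}{4}I.
\]
The term $\Omega_{0}$ changes this by at most $C_{1}s^{2}(\eps_{1}+Cs)$. The term $i\Omega_{1}$ adds $i[H_{0},\Omega_{1}]$, which is $O(s^{3}k^{2})$ because $\Omega_{1}$ commutes with $\sigma$. We fix $\eps_{1}\le1/(16C_{1})$. For large $n$ it follows that
\[
\frac{d}{dt}\langle H_{0}v,v\rangle\ge\frac{s^{2}}{8}|v|^{2}\ge\frac{s^{2}\phi}{8}|v|^{2}.
\]
Returning to the original time multiplies the rates in Steps 3 and 4 by $\theta\tau\ge\tau/2$. This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{alexander} S.~Alexander. Amorphous solids: their structure, lattice dynamics and elasticity. \emph{Phys. Rep.}, 296:65--236, 1998.

\bibitem{coppel} W.~A. Coppel. \emph{Dichotomies in Stability Theory}. Lecture Notes in Mathematics 629. Springer, 1978.

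\bibitem{emt} E.~DeGiuli, A.~Laversanne-Finot, G.~D\"uring, E.~Lerner, and M.~Wyart. Effects of coordination and pressure on sound attenuation, boson peak and elasticity in amorphous solids. \emph{Soft Matter}, 10:5628, 2014.

\bibitem{durian} D.~J. Durian. Foam mechanics at the bubble scale. \emph{Phys. Rev. Lett.}, 75:4780, 1995.

\bibitem{finite} C.~P. Goodrich, S.~Dagois-Bohy, B.~P. Tighe, M.~van Hecke, A.~J. Liu, and S.~R. Nagel. Jamming in finite systems: stability, anisotropy, fluctuations, and scaling. \emph{Phys. Rev. E}, 90:022138, 2014.

\bibitem{gln} C.~P. Goodrich, A.~J. Liu, and S.~R. Nagel. Finite-size scaling at the jamming transition. \emph{Phys. Rev. Lett.}, 109:095704, 2012.

\bibitem{grha} Y.~Grabovsky and D.~Harutyunyan. Scaling instability of the buckling load in axially compressed circular cylindrical shells. arXiv:1403.0287, 2014.

\bibitem{grtr} Y.~Grabovsky and L.~Truskinovsky. The flip side of buckling. \emph{Contin. Mech. Thermodyn.}, 19:211--243, 2007.

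\bibitem{gh} S.~D. Guest and J.~W. Hutchinson. On the determinacy of repetitive structures. \emph{J. Mech. Phys. Solids}, 51:383--391, 2003.

\bibitem{kl} C.~L. Kane and T.~C. Lubensky. Topological boundary modes in isostatic lattices. \emph{Nature Phys.}, 10:39--45, 2014.

\bibitem{review} T.~C. Lubensky, C.~L. Kane, X.~Mao, A.~Souslov, and K.~Sun. Phonons and elasticity in critically coordinated lattices. \emph{Rep. Prog. Phys.}, 78:073901, 2015.

\bibitem{ohern} C.~S. O'Hern, L.~E. Silbert, A.~J. Liu, and S.~R. Nagel. Jamming at zero temperature and zero applied stress: the epitome of disorder. \emph{Phys. Rev. E}, 68:011306, 2003.

\bibitem{pz} G.~Parisi and F.~Zamponi. A proof of an identity for the critical exponents of jamming. arXiv:2606.03300, 2026.

\bibitem{rocklin} D.~Z. Rocklin, S.~Zhou, K.~Sun, and X.~Mao. Transformable topological mechanical metamaterials. \emph{Nature Commun.}, 8:14201, 2017.

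\bibitem{svm} J.~A. Sanders, F.~Verhulst, and J.~Murdock. \emph{Averaging Methods in Nonlinear Dynamical Systems}. Springer, second edition, 2007.

\bibitem{schoenholz} S.~S. Schoenholz, C.~P. Goodrich, O.~Kogan, A.~J. Liu, and S.~R. Nagel. Stability of jammed packings II: the transverse length scale. \emph{Soft Matter}, 9:11000, 2013.

\bibitem{ssl} D.~M. Sussman, O.~Stenull, and T.~C. Lubensky. Topological boundary modes in jammed matter. \emph{Soft Matter}, 12:6079, 2016.

\bibitem{vanhecke} M.~van Hecke. Jamming of soft particles: geometry, mechanics, scaling and isostaticity. \emph{J. Phys.: Condens. Matter}, 22:033101, 2010.

\bibitem{wnw} M.~Wyart, S.~R. Nagel, and T.~A. Witten. Geometric origin of excess low-frequency vibrational modes in weakly connected amorphous solids. \emph{Europhys. Lett.}, 72:486--492, 2005.

\bibitem{wsnw} M.~Wyart, L.~E. Silbert, S.~R. Nagel, and T.~A. Witten. Effects of compression on the vibrational modes of marginally jammed solids. \emph{Phys. Rev. E}, 72:051306, 2005.

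\bibitem{ydw} L.~Yan, E.~DeGiuli, and M.~Wyart. On variational arguments for vibrational modes near jamming. \emph{EPL}, 114:26003, 2016.
\end{thebibliography}
\end{document}
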